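\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=2cm,includefoot]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}

\title{A linear coloring bound for totally odd strong immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A strong immersion of $K_t$ in a graph $G$ consists of $t$ \emph{branch vertices} and edge-disjoint paths, one joining each pair of them, with no branch vertex in the interior of a path. It is \emph{totally odd} if all the paths have odd length. We prove that graphs with no totally odd strong immersion of $K_t$ are $O(t)$-colorable, as conjectured by Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez. More generally, for every fixed $q$, a chromatic number linear in $t$ forces a strong immersion of $K_t$ in which each path has a prescribed length modulo $q$.
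\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. The \emph{length} of a path is the number of its edges.

A graph of large chromatic number contains a large clique in several different senses, and the quantitative behavior depends on the sense chosen. For subdivisions of $K_t$, chromatic number of order $t^2$ is sufficient~\cite{KS}, and Erd\H{o}s and Fajtlowicz~\cite{EF} showed that order $t^2/\log t$ is necessary. The lengths of the subdivided edges can also be controlled. Thomassen~\cite{Tho} proved that they can be prescribed modulo any fixed integer once the chromatic number is large enough, and Kawarabayashi~\cite{Kaw} proved that graphs with no subdivision of $K_t$ in which all these lengths are odd have chromatic number at most $79t^2/4$.

We study the same question for immersions. A \emph{strong immersion} of $K_t$ in a graph $G$ is a function $\theta$ with the following properties.
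\begin{itemize}
\item It maps the vertices of $K_t$ to distinct vertices of $G$, the \emph{branch vertices}.
\item It maps each edge $uv$ of $K_t$ to a path of $G$ between $\theta(u)$ and $\theta(v)$, and these paths are pairwise edge-disjoint.
\item No branch vertex is an internal vertex of any of these paths.
\end{itemize}
Without the last condition, the immersion is called \emph{weak}. An immersion is \emph{totally odd} if each of its paths has odd length.

Lescure and Meyniel~\cite{LM} conjectured that chromatic number $t$ forces a strong immersion of $K_t$. A linear bound follows from the theorem of DeVos et al.~\cite{DeVos} that minimum degree $200t$ suffices, later improved to $11t+7$ by Dvo\v{r}\'ak and Yepremyan~\cite{DY}. No degree condition can force a totally odd immersion, since a bipartite graph has no such immersion of $K_3$. Nevertheless, Jim\'enez, Quiroz and Thraves Caro~\cite{JQT}, strengthening a conjecture of Churchley~\cite{Chu}, proposed that chromatic number $t$ forces a totally odd strong immersion of $K_t$. Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez~\cite{EJMPQY} conjectured that this holds at least up to a constant factor. Linear bounds are known in special classes, such as graphs of bounded independence number~\cite{EM,Bus}. For general graphs, the bounds that we know of come from subdivisions, and so they cannot go below $t^2/\log t$.

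The closest earlier result is due to McFarland~\cite{McF}. He obtained a linear bound for weak immersions in which the edges of $K_t$ are represented by odd \emph{trails}, by writing a graph without such an immersion as the union of a bipartite graph and a graph excluding a clique immersion. Two difficulties separate this from the conjecture. First, an odd trail need not contain an odd path with the same ends. Second, all connections may be forced through a few vertices, which then cannot serve as branch vertices. For example, take vertices $x_1,\ldots,x_t$ and join each $x_i$ to $x_{i+1}$ by $t^2$ new paths of length two and $t^2$ new paths of length three. This graph has a totally odd weak immersion of $K_t$, but no strong immersion of $K_4$.

We prove the conjecture of~\cite{EJMPQY}, and we do so for every modulus. Given a function $\pi:E(K_t)\to\ZZ_q$, a \emph{$\pi$-immersion} is a strong immersion $\theta$ of $K_t$ such that the length of $\theta(f)$ is congruent to $\pi(f)$ modulo $q$ for every edge $f$. A \emph{maximum cut} of $G$ is a pair $(V_1,V_2)$ of complementary sets of vertices with as many edges between $V_1$ and $V_2$ as possible. Our main technical result is as follows.

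\begin{theorem}\label{thm-main}
There exists an integer $c$ such that the following holds for all integers $t,q\ge 1$ and every $\pi:E(K_t)\to\ZZ_q$. If a graph $G$ contains no $\pi$-immersion and $(V_1,V_2)$ is a maximum cut of $G$, then every subgraph of $G[V_1]$ or of $G[V_2]$ has average degree less than $cq^2(q+t)$.
\end{theorem}

The proof gives $c=2\cdot 10^7$. We have not tried to optimize this value, and the exact conjectures of~\cite{LM,JQT} remain open.

Our approach has features in common with the one used by Dvo\v{r}\'ak and Wollan~\cite{DW} to describe the graphs excluding a strong immersion. They analyze a highly connected set $W$ through an auxiliary graph on $W$ that records edge-disjoint paths with no internal vertex in $W$, setting aside a small exceptional set $A\subseteq W$. Their obstructions are path-like, as in the example above, and are certified by cuts consisting of a few vertices and a few edges. The device of charging a vertex of such a cut as many edges comes from Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{DK}. The bounds in~\cite{DW} are too large for our purposes. We pass to a bipartite subgraph that has no cheap cut of this kind, take its vertex set as $W$, and build the auxiliary graph from paths that change parity. We then join these paths to the branch vertices by random paths, which are spread so thinly that the resulting walks can be kept from repeating a vertex.

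In Section~\ref{sec:color} we derive the coloring bound from Theorem~\ref{thm-main}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm-main}, and Section~\ref{sec:converse} examines how far the results can be reversed or improved.

We finish with some notation. For $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$, $G-S$ for the subgraph induced by the remaining vertices, and $\delta(S)$ for the set of edges with exactly one end in $S$. The length of a path $P$ is denoted by $|P|$. We write $b(G)$ for the least number of edges whose removal makes $G$ bipartite. Subgraphs are understood to have at least one vertex whenever we speak of their degrees.

\section{A coloring theorem}\label{sec:color}

Theorem~\ref{thm-main} bounds both the chromatic number of a graph with no $\pi$-immersion and its distance from being bipartite. Let $c$ be the constant of that theorem.

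\begin{theorem}\label{thm-color}
Let $t,q\ge 1$ be integers and let $\pi:E(K_t)\to\ZZ_q$. If a graph $G$ contains no $\pi$-immersion, then
\[
\chi(G)\le 2cq^2(q+t)\qquad\text{and}\qquad b(G)\le \tfrac12\, cq^2(q+t)\,|V(G)|.
\]
In particular, every graph with no totally odd strong immersion of $K_t$ is $8c(t+2)$-colorable.
\end{theorem}

\begin{proof}[Proof (assuming Theorem~\ref{thm-main})]
Let $k=cq^2(q+t)$ and let $(V_1,V_2)$ be a maximum cut of $G$. Every subgraph of $G[V_i]$ has a vertex of degree less than $k$, and hence $G[V_i]$ is $k$-colorable. Using disjoint sets of colors on the two sides gives $\chi(G)\le 2k$. Moreover, $G[V_i]$ has at most $k|V_i|/2$ edges, and removing these edges for $i=1,2$ leaves a bipartite graph. For the last statement, take $q=2$ and let $\pi$ be identically $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec:proof}

We prove a more precise statement, which shows that the maximum cut is needed only to overcome the parity obstruction. Given $\pi:E(K_t)\to\ZZ_q$, call an edge $f$ of $K_t$ \emph{odd} if $q$ is even and $\pi(f)$ is an odd residue.

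\begin{theorem}\label{thm-strong}
Let $t,q\ge 1$ be integers, let $\pi:E(K_t)\to\ZZ_q$, and let $d=10^6q^2(q+t)$. A graph $G$ contains a $\pi$-immersion if either
\begin{itemize}
\item[\textup{(a)}] $G$ has a maximum cut $(V_1,V_2)$ such that $G[V_1]$ has a subgraph of average degree at least $20d$, or
\item[\textup{(b)}] $G$ has average degree at least $20d$ and no edge of $K_t$ is odd.
\end{itemize}
\end{theorem}

By the symmetry between $V_1$ and $V_2$, part (a) implies Theorem~\ref{thm-main} with $c=2\cdot10^7$.

Besides the max-flow min-cut theorem, we use only the Lov\'asz Local Lemma. The version below follows from the general form~\cite[Lemma 5.1.1]{AS} by giving each event a weight equal to twice its probability.

\begin{lemma}[\cite{AS}]\label{lemma-lll}
Consider finitely many events, each determined by a specified nonempty subset of a finite family of independent random variables. Suppose that for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
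\end{lemma}

We begin with the graphs that have no cheap cuts. For a positive integer $d$, which will always be clear from the context, let
\[
\varphi(s)=d^{5/4}s^{3/4}.
\]

\begin{definition}
Let $R$ be a graph and let $S\subseteq V(R)$. An \emph{$S$-cut} is a pair $(Y,F)$ with $Y\subseteq V(R)\setminus S$ and $F\subseteq E(R)$ such that every edge of $\delta(S)$ belongs to $F$ or has an end in $Y$. Its \emph{cost} is $5d|Y|+|F|$. The graph $R$ is \emph{$d$-robust} if it has minimum degree at least $2d$ and, whenever $d\le |S|\le |V(R)|/2$, every $S$-cut has cost at least $\varphi(|S|)$.
\end{definition}

This is a variant of the sublinear expansion of Koml\'os and Szemer\'edi~\cite{KS}, in the robust form of Haslegrave, Kim and Liu~\cite{HKL}. Such expanders were applied to immersions by Liu, Wang and Yang~\cite{LWY}. Our variant can be obtained by an extremal argument in the style of Mader~\cite{Mad}.

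\begin{lemma}\label{lemma-robust}
Every graph of average degree at least $10d$ has a $d$-robust subgraph.
\end{lemma}
\begin{proof}
Let $h(z)=5dz-4\varphi(z)$, and note that $2d\le h'(z)\le 5d$ for $z\ge d$. Among the subgraphs with $n\ge d$ vertices and at least $h(n)$ edges, choose $R$ with $n$ minimum. The whole graph is a candidate, so $R$ exists. Since $h(d)=d^2>\binom d2$, we have $n>d$. For every vertex $v$, the graph $R-v$ has fewer than $h(n-1)$ edges, and hence $\deg_R(v)>h(n)-h(n-1)\ge 2d$.

Let $(Y,F)$ be an $S$-cut, where $s=|S|$ satisfies $d\le s\le n/2$. If $S\cup Y=V(R)$, then its cost is at least $5ds\ge\varphi(s)$. Otherwise, the minimality of $R$ applies to both $R[S\cup Y]$ and $R-S$. Every edge of $R$ lies in one of these two graphs or in $F$, so
\[
h(n)<h(s+|Y|)+h(n-s)+|F|\le h(s)+h(n-s)+5d|Y|+|F|.
\]
Thus the cost exceeds $4\bigl(\varphi(s)+\varphi(n-s)-\varphi(n)\bigr)$. As $\varphi$ is concave and $n-s\ge s$, we have $\varphi(n)-\varphi(n-s)\le\varphi(2s)-\varphi(s)\le\frac34\varphi(s)$. Therefore the cost exceeds $\varphi(s)$.
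\end{proof}

Next we find the paths that change parity. As in~\cite{DW}, we take many edge-disjoint paths between two parts of a set $W$ and cut them down to pieces between consecutive visits to $W$. The ends of these pieces could pile up on a few vertices. We prevent this by moving such vertices to an exceptional set $A$, through which later pieces may pass. The resulting paths are the edges of an auxiliary multigraph on $W$ with $2t^2$ edges and maximum degree at most $t$.

\begin{lemma}\label{lemma-ears}
Let $(V_1,V_2)$ be a maximum cut of a graph $G$, and let $R$ be a bipartite subgraph of $G[V_1]$ of minimum degree at least $8t$, with parts $X_1$ and $X_2$. Let $W=X_1\cup X_2$. Then there exist a set $A\subseteq W$ of size at most $4t$ and $2t^2$ pairwise edge-disjoint paths in $G$ such that
\begin{itemize}
\item each of the paths has even length, joins $X_1$ to $X_2$, and contains no edge of $R$,
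\item none of the paths has an internal vertex in $W\setminus A$, and
\item every vertex is an end of at most $t$ of the paths.
\end{itemize}
\end{lemma}
\begin{proof}
Call an edge \emph{crossing} if it joins $V_1$ to $V_2$.

\begin{claim}\label{cl-flow}
There is a set $\QQ$ of $|E(R)|$ pairwise edge-disjoint paths from $X_1$ to $X_2$, formed by crossing edges, such that each $v\in W$ is an end of at most $\deg_R(v)$ of them.
\end{claim}
\begin{proof}
Form a network on $V(G)$ from the crossing edges, each of capacity one. Join a new source to each $v\in X_1$ and each $v\in X_2$ to a new sink, by an arc of capacity $\deg_R(v)$. Consider a cut whose source side meets $V(G)$ in $S$. Moving every vertex of $S$ to the opposite side of $(V_1,V_2)$ cannot increase the number of crossing edges. Hence $\delta(S)$ contains at least as many crossing edges as non-crossing ones, and in particular at least as many crossing edges as there are edges of $R$ between $X_1\cap S$ and $X_2\setminus S$. Every other edge of $R$ has an end in $X_1\setminus S$ or in $X_2\cap S$, and so is counted in the capacity of a new arc of the cut. The cut therefore has capacity at least $|E(R)|$. An integral flow of this value decomposes into the required paths.
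\end{proof}

We choose the paths of the lemma one at a time, as subpaths of distinct members of $\QQ$. At each moment, let $A$ be the set of vertices that are ends of exactly $t$ of the paths chosen so far. Since at most $2t^2$ paths are ever chosen, $|A|\le 4t$ throughout.

The bipartite graph $R-A$ has minimum degree at least $4t$, and hence at least $16t^2$ edges, while $R[A]$ has at most $4t^2$ edges. The number of paths of $\QQ$ with no end in $A$ is at least
\[
|E(R)|-\sum_{v\in A}\deg_R(v)=|E(R-A)|-|E(R[A])|\ge 12t^2,
\]
so one of them, say $Q$, has not been used. Traverse $Q$ from its end in $X_1$. Let $y$ be its first vertex in $X_2\setminus A$, and let $x$ be the last vertex in $X_1\setminus A$ that precedes $y$. We choose the subpath from $x$ to $y$. It consists of crossing edges and has both ends in $V_1$, so it has even length and contains no edge of $R$. Its ends are outside $A$, so no vertex becomes an end of more than $t$ paths. Finally, it has no internal vertex in $W\setminus A$, and this remains true as $A$ grows.
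\end{proof}

We now show that a robust graph contains well spread random paths. The argument is a version, with resistance on both vertices and edges, of the bounds on effective resistance obtained from isoperimetric inequalities; see Benjamini and Kozma~\cite{BK}.

\begin{lemma}\label{lemma-random}
Let $R$ be a $d$-robust graph, let $Z\subseteq V(R)$ have size at most $d/20$, and let $S,S'\subseteq V(R)\setminus Z$ have size at least $3d/2$ each. Let $\eta=1250/d^2$. There is a random path from $S$ to $S'$ in $R-Z$ such that, writing $p(x)$ for the probability that it contains the vertex or edge $x$,
\[
\max_e p(e)\le\eta,\qquad \sum_e p(e)^2\le\eta,\qquad \max_v p(v)\le 5d\eta,\qquad \sum_v p(v)^2\le 5d\eta .
\]
\end{lemma}
\begin{proof}
Let $n=|V(R)|$. The graph $R-Z$ is connected. Indeed, otherwise its smallest component has a vertex set $C$ with $d\le|C|\le n/2$, and $(Z,\emptyset)$ is a $C$-cut of cost at most $d^2/4<\varphi(|C|)$.

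Let $\PP$ be the set of all paths in $R-Z$ that start in $S$ and end in $S'$, including those with a single vertex. Choose a probability distribution on $\PP$ minimizing
\[
\EE=\sum_e p(e)^2+\frac1{5d}\sum_v p(v)^2 .
\]
Call a path \emph{active} if it has positive probability. Give each edge $e$ the weight $\ell(e)=p(e)$ and each vertex $v$ the weight $\ell(v)=p(v)/(5d)$. The weight $\ell(P)$ of a path or walk $P$ is the total weight of its vertices and edges.

If we mix our distribution with the one concentrated on a path $P\in\PP$, giving the latter the coefficient $\xi$, then the derivative of $\EE$ at $\xi=0$ is $2(\ell(P)-\EE)$. Hence $\ell(P)\ge\EE$ for all $P\in\PP$. On the other hand, the expected weight of the random path is $\EE$. It follows that every active path has weight exactly $\EE$, which is the minimum weight in $\PP$. In particular, every vertex and edge has weight at most $\EE$, and all four inequalities will follow once we show that $\EE\le\eta$.

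For $v\notin Z$, let $D(v)$ be the minimum weight of a path from $S$ to $v$ in $R-Z$. For $\tau\ge0$, let
\[
B(\tau)=\{v:D(v)\le\tau\}\qquad\text{and}\qquad M(\tau)=\{v:D(v)-\ell(v)\le\tau<D(v)\}.
\]
If $v$ lies on an active path, then the initial segment of this path ending in $v$ has weight $D(v)$. Thus, if $v'$ comes after $v$ on an active path, then $D(v')-\ell(v')\ge D(v)$. Consequently, an active path contains at most one edge of $\delta(B(\tau))$ and at most one vertex of $M(\tau)$, which gives
\begin{equation}\label{eq-level}
\sum_{e\in\delta(B(\tau))}p(e)\le1\qquad\text{and}\qquad\sum_{v\in M(\tau)}p(v)\le 1.
\end{equation}

Every $v\in S$ satisfies $D(v)=\ell(v)$. If such a vertex is not in $B(1/d^2)$, then it belongs to $M(1/d^2)$ and $p(v)>5/d$. By~\eqref{eq-level} there are at most $d/5$ such vertices, so $|B(1/d^2)|\ge d$.

\begin{claim}\label{cl-grow}
Let $j\ge0$ be an integer and let $\gamma=8\cdot 2^{-3j/4}/d^2$. If $2^jd\le|B(\tau)|\le n/2$, then
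\[
|B(\tau+2\gamma)|\ge|B(\tau)|+2^{3j/4}d/10.
\]
\end{claim}
\begin{proof}
Let $F$ be the set of edges $e\in\delta(B(\tau))$ with $p(e)>\gamma$. By~\eqref{eq-level}, $|F|\le1/\gamma$. Let $X$ be the set of vertices outside $Z\cup B(\tau+2\gamma)$ that are joined to $B(\tau)$ by an edge not in $F$. Each $v\in X$ satisfies $D(v)-\ell(v)\le\tau+\gamma$ and $D(v)>\tau+2\gamma$. Hence $v\in M(\tau+\gamma)$ and $p(v)=5d\ell(v)>5d\gamma$, and~\eqref{eq-level} gives $5d|X|\le1/\gamma$.

Let $N=B(\tau+2\gamma)\setminus B(\tau)$. Then $(Z\cup X\cup N,F)$ is a $B(\tau)$-cut, and therefore
\[
2^{3j/4}d^2\le\varphi(|B(\tau)|)\le \frac{d^2}4+\frac2\gamma+5d|N|\le\frac12\,2^{3j/4}d^2+5d|N|.
\]
This is the required bound on $|N|$.
\end{proof}

Suppose that $|B(\tau)|\ge2^jd$. After at most $\lceil10\cdot2^{j/4}\rceil\le11\cdot2^{j/4}$ applications of Claim~\ref{cl-grow}, we reach a set of size at least $2^{j+1}d$ or greater than $n/2$. In the process, $\tau$ increases by at most $176\cdot2^{-j/2}/d^2$. Since $1+176\sum_{j\ge0}2^{-j/2}<602$, we conclude that $|B(602/d^2)|>n/2$.

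The same argument applies with $S'$ in place of $S$ and all paths reversed. Hence some vertex can be reached from both $S$ and $S'$ by paths of weight at most $602/d^2$. Their union contains a member of $\PP$, and so $\EE\le1204/d^2\le\eta$.
\end{proof}

The next lemma combines many such paths. Choosing random paths in an expander and applying the Local Lemma is an idea used, for instance, by Broder, Frieze and Upfal~\cite{BFU}. What matters here is that we can also make specified paths internally vertex-disjoint, and that the length of each path modulo $q$ is known in advance. A \emph{request} in a $d$-robust graph $R$ is a triple $(a,b,Z)$, where $Z\subseteq V(R)$ has size at most $d/20$ and $a$ and $b$ are distinct vertices of $Z$. We call $a$ and $b$ its \emph{ends}.

\begin{lemma}\label{lemma-route}
Let $R$ be a $d$-robust graph and let $q\ge1$ be an integer. To each request $(a,b,Z)$ one can assign a residue $\rho(a,b,Z)\in\ZZ_q$, equal to the length modulo $q$ of some path from $a$ to $b$ in $R$, so that the following holds.

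Let $m$, $\lambda$ and $g$ be positive integers with
\begin{equation}\label{eq-cond}
10^4q^2(6m+30\lambda d+5gd)\le d^2 .
\end{equation}
Consider a list of at most $m$ requests $(a_i,b_i,Z_i)$, divided into groups of size at most $g$, and a set $F$ of at most $m$ edges of $R$. Suppose that every vertex is an end of at most $\lambda$ requests of the list and of at most $\lambda$ edges of $F$. Then there are pairwise edge-disjoint paths $P_i$ in $R$ such that
\begin{itemize}
\item $P_i$ joins $a_i$ to $b_i$, contains no edge of $F$, and has no internal vertex in $Z_i$,
\item $|P_i|\equiv\rho(a_i,b_i,Z_i)\pmod q$, and
\item two paths whose requests are in the same group have no common internal vertex.
\end{itemize}
\end{lemma}
\begin{proof}
For a request $(a,b,Z)$, apply Lemma~\ref{lemma-random} with $S$ and $S'$ the sets of neighbors of $a$ and of $b$ outside $Z$. Adding $a$ and $b$ to the resulting path gives a random path from $a$ to $b$ of length at least two, with no internal vertex in $Z$. Its length takes some value modulo $q$ with probability at least $1/q$. Let $\rho(a,b,Z)$ be this value, and condition on it being taken. Conditioning multiplies each probability by at most $q$.

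Given the list, choose the paths $P_i$ independently from these conditioned distributions. Let $p_i(x)$ be the probability that a vertex or edge $x$ belongs to $P_i-\{a_i,b_i\}$. With $\varepsilon=q^2\eta$, we have
\[
\max_e p_i(e)\le\varepsilon,\qquad \sum_e p_i(e)^2\le\varepsilon,\qquad \max_v p_i(v)\le 5d\varepsilon,\qquad \sum_v p_i(v)^2\le 5d\varepsilon .
\]
Let $r_i(e)$ be the probability that $e$ is the first or the last edge of $P_i$, so that $\sum_er_i(e)=2$. If $r_i(e)>0$, then $e$ joins $a_i$ or $b_i$ to a vertex $v\notin Z_i$, and $r_i(e)\le p_i(v)\le5d\varepsilon$. In particular, $\sum_jr_j(e)\le10\lambda d\varepsilon$ for every edge $e$.

There are three kinds of bad events: two paths share an edge, two paths of one group share an internal vertex, or a path contains an edge of $F$. Fix an index $i$. For $j\ne i$, the probability that $P_i$ and $P_j$ share an edge is at most
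\[
\sum_e\bigl(p_i(e)+r_i(e)\bigr)\bigl(p_j(e)+r_j(e)\bigr)\le\varepsilon+2\varepsilon+2\varepsilon+\sum_er_i(e)r_j(e),
\]
where the first term is bounded by the Cauchy--Schwarz inequality. Summing over $j$ gives at most $5m\varepsilon+20\lambda d\varepsilon$. The probability that $P_i$ and $P_j$ share an internal vertex is at most $\sum_vp_i(v)p_j(v)\le5d\varepsilon$, and summing over the group of $i$ gives at most $5gd\varepsilon$. The probability that $P_i$ contains an edge of $F$ is at most
\[
\sum_{e\in F}\bigl(p_i(e)+r_i(e)\bigr)\le m\varepsilon+10\lambda d\varepsilon .
\]
Hence the probabilities of the bad events involving $P_i$ sum to at most $(6m+30\lambda d+5gd)\varepsilon$, which is at most $1/8$ by~\eqref{eq-cond}. Each bad event involves at most two paths, so Lemma~\ref{lemma-lll} shows that all of them can be avoided.
\end{proof}

It remains to assemble the immersion. We correct the residues by passing each path through a chain of switches. Such chains are familiar from work on subdivisions with prescribed lengths~\cite{AK,LiuMon}; here each switch is built around a single edge.

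\begin{proof}[Proof of Theorem~\ref{thm-strong}]
Every graph has a spanning bipartite subgraph with at least half of its edges. By Lemma~\ref{lemma-robust}, $G$ therefore has a bipartite $d$-robust subgraph $R$, which in case (a) can be taken inside $G[V_1]$. Let $X_1$ and $X_2$ be its parts, each of size at least $2d$, and let $W=X_1\cup X_2$. Let $\rho$ be given by Lemma~\ref{lemma-route}.

In case (a), let $A$ and $2t^2$ paths be given by Lemma~\ref{lemma-ears}. In case (b), let $A=\emptyset$. Choose a set $U\subseteq X_1\setminus A$ of size $t$, and identify it with the vertex set of $K_t$. In case (a), none of the $2t^2$ paths has an internal vertex in $U$, and at most $t^2$ of them have an end in $U$. Thus we can assign to each odd edge $f$ of $K_t$ its own path $Q_f$ from the collection, disjoint from $U$. Let $x_f\in X_1$ and $y_f\in X_2$ be the ends of $Q_f$. For an odd edge $f$ let $O_f=A\cup U\cup\{x_f,y_f\}$, and for any other edge $f$ let $O_f=A\cup U$.

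For every edge $f$ of $K_t$ we now reserve $q$ edges $v_1w_1,\ldots,v_qw_q$ of $R$ and $q-1$ further vertices $z_1,\ldots,z_{q-1}$ of $R$, suppressing the dependence on $f$ in the notation. We require that
\begin{itemize}
\item the $3q-1$ vertices reserved for $f$ are distinct and lie outside $O_f$,
\item no edge of $R$ is reserved twice, and
\item no vertex is reserved for more than $t$ edges of $K_t$.
\end{itemize}
This can be done greedily. At any moment, at most $3q\binom t2/t\le2qt$ vertices have been reserved $t$ times, so at most $2qt+(5t+2)+3q\le d$ vertices are unavailable. An available vertex has at least $2d$ neighbors and is incident with at most $t$ reserved edges, so it is joined to another available vertex by an unreserved edge. Let $F$ be the set of all reserved edges. Let $Z_f$ consist of $O_f$ and the vertices reserved for $f$, and note that $|Z_f|\le5t+3q+1\le d/20$.

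Fix an edge $f=uu'$ of $K_t$, and abbreviate $\rho(a,b,Z_f)$ to $\rho(a,b)$. Let $z_0=u$. Let $z_q=x_f$ if $f$ is odd, and $z_q=u'$ otherwise. For $1\le i\le q$ and $a,b\in\{v_i,w_i\}$, define
\[
\sigma_i(a,b)=\begin{cases}\rho(z_{i-1},a)+\rho(b,z_i)&\text{if $a=b$,}\\ \rho(z_{i-1},a)+1+\rho(b,z_i)&\text{if $a\ne b$.}\end{cases}
\]
This is the length modulo $q$ of a walk in $R$ that goes from $z_{i-1}$ to $a$, crosses the edge $v_iw_i$ if $a\ne b$, and continues from $b$ to $z_i$. Let $L_i\subseteq\ZZ_q$ be the set of values of $\sigma_i$, and let $L$ be the sumset $L_1+\cdots+L_q$.

\begin{claim}\label{cl-sum}
If $q$ is odd, then $L=\ZZ_q$. If $q$ is even, then $L$ is the set of all even residues.
\end{claim}
\begin{proof}
Let $T_0=\{0\}$ and $T_i=T_{i-1}+L_i$. The sizes of $T_0,\ldots,T_q$ are non-decreasing and lie between $1$ and $q$, so $|T_i|=|T_{i-1}|$ for some $i$. Then $T_{i-1}+l=T_i$ for every $l\in L_i$. Hence $T_i$ is invariant under adding the difference of any two elements of $L_i$. Since
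\[
\bigl(\sigma_i(v_i,w_i)-\sigma_i(v_i,v_i)\bigr)+\bigl(\sigma_i(w_i,v_i)-\sigma_i(w_i,w_i)\bigr)=2,
\]
the set $T_i$ is invariant under adding $2$, and so is $L=T_q$. This settles the case of odd $q$. If $q$ is even, note that each element of $L$ is the length modulo $q$ of a walk in $R$ between $z_0$ and $z_q$. Both of these vertices belong to $X_1$, so each element of $L$ is even.
\end{proof}

If $f$ is not odd, then $\pi(f)\in L$ by Claim~\ref{cl-sum}. If $f$ is odd, then $|Q_f|$ is even, and $\rho(y_f,u')$ is odd because $y_f\in X_2$ and $u'\in X_1$. In this case Claim~\ref{cl-sum} gives $\pi(f)-|Q_f|-\rho(y_f,u')\in L$. In either case, choose $a_i,b_i\in\{v_i,w_i\}$ for $1\le i\le q$ so that $\sum_i\sigma_i(a_i,b_i)$ is the indicated element of $L$. The \emph{group of $f$} consists of the requests $(z_{i-1},a_i,Z_f)$ and $(b_i,z_i,Z_f)$ for $1\le i\le q$, together with $(y_f,u',Z_f)$ if $f$ is odd.

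We apply Lemma~\ref{lemma-route} to the groups of all edges of $K_t$ and to the set $F$, with $g=3q$, $m=2qt^2$ and $\lambda=3t$. Each group has at most $2q+1\le g$ members, so there are at most $m$ requests, and also $|F|\le m$. A vertex of $U$ is an end of $t-1$ requests. Any other vertex is an end of at most $2t$ requests as a reserved vertex, and of at most $t$ requests as an end of a path $Q_f$. Each vertex is incident with at most $t$ edges of $F$. Finally,
\[
10^4q^2(12qt^2+90td+15qd)\le 12\cdot10^4q^3t^2+9\cdot10^5q^2(q+t)d\le\tfrac1{10}d^2+\tfrac9{10}d^2,
\]
so~\eqref{eq-cond} holds.

For each edge $f=uu'$ of $K_t$, let $\theta(f)$ be the walk from $u$ to $u'$ obtained by concatenating, in the natural order, the paths for the requests in the group of $f$, the edges $v_iw_i$ for which $a_i\ne b_i$, and the path $Q_f$ if $f$ is odd. By construction, its length is congruent to $\pi(f)$ modulo $q$.

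We check that $\theta(f)$ is a path. The vertices at which consecutive pieces meet are distinct from one another and from $u$ and $u'$, and they belong to $Z_f$. The paths given by Lemma~\ref{lemma-route} have pairwise disjoint interiors, contained in $W\setminus Z_f$. If $f$ is odd, then the interior of $Q_f$ meets $W$ only in $A\setminus\{x_f,y_f\}$. This set is contained in $Z_f$ and contains no vertex of $U$ and no vertex reserved for $f$. Thus no vertex is repeated. The same description shows that $\theta(f)$ has no internal vertex in $U$.

Lastly, the paths given by Lemma~\ref{lemma-route} are pairwise edge-disjoint and use only edges of $E(R)\setminus F$. Each edge of $F$ is reserved for just one edge of $K_t$, and the paths $Q_f$ are pairwise edge-disjoint and use no edge of $R$. Hence the paths $\theta(f)$ are pairwise edge-disjoint, and $\theta$ is a $\pi$-immersion with branch vertices $U$.
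\end{proof}

\section{A partial converse}\label{sec:converse}

Theorem~\ref{thm-color} says that a graph with no totally odd strong immersion of $K_t$ is close to being bipartite. In the other direction, a graph that is sufficiently close to being bipartite has no such immersion.

\begin{theorem}\label{thm-converse}
If $b(G)<t(t-2)/4$, then $G$ contains no totally odd immersion of $K_t$, weak or strong.
\end{theorem}
\begin{proof}
Suppose that $G$ contains such an immersion, and let $(V_1,V_2)$ be a maximum cut. At least $t(t-2)/4$ pairs of branch vertices lie on a common side of the cut. The path joining such a pair is odd, so it contains an edge of $G[V_1]$ or $G[V_2]$. The paths are edge-disjoint, and hence $b(G)\ge t(t-2)/4$.
\end{proof}

For graphs with $O(t)$ vertices, Theorems~\ref{thm-color} and~\ref{thm-converse} match up to a constant factor in the order of the clique. For larger graphs, the factor $|V(G)|$ in Theorem~\ref{thm-color} is needed: a disjoint union $G$ of copies of $K_{t-1}$ has no immersion of $K_t$, and $b(G)\ge(t-3)|V(G)|/4$. The graph $K_{t-1}$ also shows that for every fixed $q$ and every $\pi$, the linear dependence on $t$ in Theorems~\ref{thm-main} and~\ref{thm-color} is best possible. Finally, the coefficient of $t$ must in general grow with $q$.

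\begin{theorem}\label{thm-lower}
Let $t\ge2$ and $q\ge1$ be integers, and let $\pi:E(K_t)\to\ZZ_q$ be identically zero. If $n\le\sqrt q\,(t-1)$, then $K_n$ contains no $\pi$-immersion.
\end{theorem}
\begin{proof}
Every path of a $\pi$-immersion has length at least $q$, so the immersion uses at least $q\binom t2$ edges. However, $\binom n2\le n^2/2\le q(t-1)^2/2<q\binom t2$.
\end{proof}

\end{document}
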